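# The least geometric genus of a subvariety of a generic hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on a generic hypersurface of large degree $d\geq(1+\varepsilon)n$ in $\mathbb P^n$, a subvariety of dimension $k\geq2$ and geometric genus at most $\binom{d-1}{k+1}$ is either a linear section or swept out by rational normal curves. The same holds for large $d$ throughout the range of the Clemens–Ran nonvanishing theorem for the geometric genus.

Let $X$ be a generic hypersurface of degree $d$ in $\mathbb P^n$, and let $Y$ be a desingularization of a $k$-dimensional subvariety of $X$. How small can the geometric genus $p_g(Y)$ be?

Most of what is known concerns whether it can vanish. Following the work of Clemens [C] on curves, Ein [E] proved that $p_g(Y)>0$ for $d\geq 2n-k$. Voisin [V] lowered this to $d\geq 2n-1-k$ when $k\leq n-3$. Her bound is sharp, since in lower degree the lines of $X$ sweep out at least $k$ dimensions. Extending work of Pacienza [P], Clemens and Ran [CR] showed that for
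$$d\geq n+1+\lfloor (n-k)/2\rfloor$$
a subvariety with $p_g=0$ lies in the union of these lines. Their theorem was refined by Abe [A] and carried over to complete intersections in [BP]. For recent work on curves, see [CoR] and [LZ].

Much less is known about the size of $p_g(Y)$. A smooth section of $X$ by a $\mathbb P^{k+1}$ has geometric genus
$$\tau=\binom{d-1}{k+1}.$$
For divisors, Xu [X] proved a lower bound which is sharp when $d$ is large compared with $n$. In any codimension, Chiantini, Lopez and Ran [CLR] proved that $h^0(\omega_Y(2n-k-d))\geq 1+p(n-1-k)$ if $Y$ spans a $\mathbb P^{p+1}$. For $k=n-3$ and $d=n+2$, the theorem of [CR] gives at best $p_g(Y)\geq3$.

Here we show that, apart from the uniruled examples, linear sections have the least genus in every dimension $k\geq2$. We call $X$ *generic* if the coefficients of its equation are algebraically independent over $\mathbb Q$.

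**Theorem 0.1.** *For every $\varepsilon>0$ there is a $d_0(\varepsilon)$ with the following property. Let $2\leq k\leq n-2$, and let $X\subset\mathbb P^n$ be generic of degree $d\geq d_0(\varepsilon)$, with*
$$d\geq\min\Big((1+\varepsilon)n,\ n+1+\Big\lfloor\frac{n-k}{2}\Big\rfloor\Big).\tag{0.1}$$
*Let $f:Y\to X$ be a desingularization of an irreducible subvariety of dimension $k$. Then one of the following holds:*

*(i) $f(Y)$ is swept out by rational normal curves of degree at most $(n-k-3)/(d-n-1)$, and so $p_g(Y)=0$;*

*(ii) $f(Y)$ is the section of $X$ by a $\mathbb P^{k+1}$, and*
$$\tau-(k+2)(n-k-1)\leq p_g(Y)\leq\tau;$$

*(iii) $p_g(Y)>\tau$.*

*In case (ii) we have $p_g(Y)=\tau$ provided that*
$$k(k+2)(n-k-1)<\binom{2k-1}{k}.\tag{0.2}$$

When $d\geq 2n-1-k$, case (i) cannot occur. Taking $\varepsilon=1$ we obtain the following.

**Corollary 0.2.** *There is an absolute constant $d_0$ such that the following holds for $d\geq\max(d_0,n+2)$ and $2\leq k\leq n-2$. The least geometric genus of a $k$-fold in $X$ is $0$ if $d\leq 2n-2-k$. If $d\geq 2n-1-k$, it is attained only by linear sections, and under (0.2) it equals $\binom{d-1}{k+1}$.*

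*Remark 0.3.* For large $n$, (0.2) holds as soon as $k\geq\log_2n$. Thus at Voisin's threshold the least genus jumps from $0$ to $\tau$. For $k=n-3$ and $d=n+2$, the bound $3$ of [CR] becomes the sharp bound $\binom{n+1}{3}$. As a nonvanishing statement, the theorem replaces "contained in the union of the lines" by "ruled by lines" in the range of [CR], and it extends the range down to $(1+\varepsilon)n$.

*Remark 0.4.* One would like the same trichotomy for every $d\geq n+2$. We do not prove this: the degrees below (0.1) are left open, and we have not computed $d_0$. Curves, and the positive twists of $\omega_Y$ considered in [CR], are not treated. When (0.2) fails, the least genus of a linear section is determined only up to the error in (ii).

We use the equivariant families of [V] and the multiplication maps of [CR]. The new point is to use an *upper* bound for $p_g(Y)$ as a tool. Let $N$ be the normal sheaf of $Y$ in $X$. If $N(1)$ has few sections, a version of Castelnuovo's pencil trick lifts most forms of degree $d-k-2$ to twisted normal fields. These yield canonical forms, as though $Y$ were a complete intersection. So it suffices to bound the sections of $N(1)$ in terms of $p_g(Y)$.

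After fixing notation in §1 and collecting some counts in §2, we prove the lifting results in §3. In §4 we treat linear sections and divide the rest of the proof into two cases. Conormal spaces are studied in §5. The first case is settled in §6, and the second in §§7–8.

## 1. The setting

Write $\mathbb P^n=\mathbb P(V)$, and let $\mathcal L_i$ be the space of forms of degree $i$. Its dual is $S^iV$, on which forms act by contraction, written $P\lrcorner\varphi$. An ideal *kills* $\varphi$ if all its elements contract $\varphi$ to zero. Throughout, $2\leq k\leq n-2$ and $d\geq n+2$. We put
$$c=n-1-k,\qquad a=d-n-1,\qquad e=d-k-2=a+c.$$
Let $H$ be the hyperplane class on $Y$. For divisor classes, $A\geq B$ means that $A-B$ is effective. We blow up $Y$ whenever convenient. Subsheaves are saturated, and torsion-free quotients are replaced by their reflexive hulls, unless the contrary is said.

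Let $F$ be the equation of $X$. Choose monomials spanning a complement to $\mathfrak{gl}(V)F$ in $\mathcal L_d$, and let $t_\alpha$ be their coefficients in $F$. Choose an algebraically closed field $k_0\subset\mathbb C$ which contains the other coefficients and over which the $t_\alpha$ form a transcendence basis of $\mathbb C$.

Then $Y$, together with any finite set of maps defined on it, spreads out over a variety étale over $\operatorname{Spec}k_0[t_\alpha]$. Translating by $GL(V)$ gives an equivariant family $\mathcal Y$ whose base is étale over $\mathcal L_d$. This is a versal family in the sense of [CR, §1]. With this construction, any morphism $g$ from $Y$ to a $GL(V)$-variety defined over $\mathbb Q$ extends equivariantly to $\mathcal Y$, after an étale base change. We get compatible Kodaira–Spencer maps
$$\nu_g:\mathcal L_d\to H^0(N_g),\qquad N_g=\operatorname{coker}(dg).$$

Regard $f$ as a map to $\mathbb P^n$, and write $\nu=\nu_f$. Let $\mathcal E$ be $N_f$ modulo torsion, which we may assume locally free. Let $T$ be the effective divisor of the torsion. Its coefficient along a prime divisor is the order of the Jacobian of a general linear projection $Y\to\mathbb P^k$. We have
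$$0\to N\to\mathcal E\xrightarrow{dF}\mathcal O_Y(d)\to0,$$
$$K_Y=\det\mathcal E+T-(n+1)H=\det N+T+aH.\tag{1.1}$$
We choose the sign of $\nu$ so that $\nu(P)$ lifts $P$. By equivariance, $\nu(\mathcal L_d)$ generates $\mathcal E$. Since $\mathcal E(-1)$ is globally generated, a rank $r$ quotient of $\mathcal E$ has determinant $\geq rH$.

Let $M_b$ be the kernel of $\mathcal L_b\otimes\mathcal O_Y\to\mathcal O_Y(b)$. The bundles $M_b(1)$ and $(\bigwedge^rM_b)(b)$ are globally generated [CR, §2]. For a quotient $Q$ of $N$ and $P\in\mathcal L_{d-b}$, multiplication by $P$ followed by $\nu$ gives
$$\mu_P:M_b\to Q.$$
The images of these maps span $Q$ generically. The saturation $G$ of the image of $\mu_P$ satisfies
$$\det G\geq-bH,\qquad G(1)\text{ is generically generated.}\tag{1.2}$$
If $b=1$ and $\mu_P$ has rank at least $r$, then $Q$ has a subsheaf of rank exactly $r$ satisfying (1.2). To obtain it, restrict $\mu_P$ to the kernel of the map $\mathcal O^{r+1}\to\mathcal O(1)$ given by $r+1$ general linear forms.

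## 2. Numerical results

We often use the inequality $h^0(A+B)\geq h^0(A)+h^0(B)-1$ for effective $A$ and $B$.

**Lemma 2.1.** *If a reflexive sheaf $G$ of rank $r$ is generically generated, then $h^0(\det G)\geq h^0(G)-r+1$.*

*Proof.* A set of $r$ generically independent sections defines a flag whose graded pieces are effective line bundles. Apply the inequality above to these. ∎

**Lemma 2.2.** *If $h^0(A)\leq\tau$, then $h^0(A+H)\geq(1+\tau^{-1/k})h^0(A)$.*

*Proof.* Use ratios of linear forms as local coordinates at a general point of $Y$. Let $S\subset\mathbb N^k$ be the set of lexicographically least exponents of the nonzero sections of $A$, so that $|S|=h^0(A)$. By the Loomis–Whitney inequality, the projection of $S$ along some coordinate axis has at least $|S|^{1-1/k}$ elements. The union of $S$ with its unit translate along that axis therefore has at least $|S|+|S|^{1-1/k}$ elements. All of them are least exponents of sections of $A+H$. ∎

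Let $\delta=\deg f(Y)$. Let $Z$ be a general zero-dimensional linear section of $f(Y)$, spanning a $\mathbb P^u$. Then $f(Y)$ spans a $\mathbb P^{k+u}$. The Hilbert functions of $f(Y)$ and $Z$ satisfy Castelnuovo's inequalities (see [H]):
$$h_Y(m)\geq\sum_{j=0}^m h_Z(j)\binom{m-j+k-1}{k-1},\qquad h_Z(j)\geq\min(\delta,uj+1).\tag{2.1}$$

**Lemma 2.3.** *If $f(Y)$ lies in no $\mathbb P^{k+1}$ and $p_g(Y)\leq\tau$, then*
$$h_Y(e)\geq\Big(1+\frac e{2d}\Big)p_g(Y).$$

*Proof.* Put $\theta=\min(1,\delta/d)$. Projecting birationally onto a hypersurface gives $p_g(Y)\leq\binom{\delta-1}{k+1}$. Hence $p_g(Y)\leq\theta\tau$. Since $u\geq2$, for $j\leq e$ we have
$$h_Z(j)\geq\theta\min(d,2j+1)\geq\theta\Big(j+1+\frac{j(e+k-j)}d\Big).$$
Summing as in (2.1) gives
$$h_Y(e)\geq\theta\Big(\tau+\frac kd\binom{e+k+1}{k+2}\Big)=\theta\tau\Big(1+\frac{ke}{(k+2)d}\Big).$$
As $k\geq2$, the lemma follows. ∎

**Lemma 2.4.** *(i) A reduced curve of degree $w$ on $X$, with $4w^2<d-n$, spans a linear space of dimension at least $w$. If irreducible, it is therefore a rational normal curve.*

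*(ii) If rational normal curves of degree $w$ sweep out a $k$-fold in $X$, then $wa\leq n-k-3$.*

*Proof.* (i) An irreducible curve in $\mathbb P^r$ is a component of the intersection of the cones over $r-1$ of its plane projections. So the reduced curves of degree $w$ in $\mathbb P^r$ depend on at most $3rw^2$ parameters. Those in $\mathbb P^n$ whose span has dimension less than $w$ thus depend on at most $wn+3w^3$ parameters. Each imposes at least
$$\sum_{i=0}^d\min(w,i+1)\geq w(d-w)$$
conditions on $\mathcal L_d$. This exceeds $wn+3w^3$.

(ii) These curves depend on $(n+1)(w+1)-4$ parameters and impose $wd+1$ conditions. Those on $X$ therefore sweep out at most $n-3-wa$ dimensions. ∎

## 3. Lifting forms to the normal sheaf

In this section $\ell,\ell'$ are general linear forms. Their common zeros on $Y$ have codimension $2$.

**Proposition 3.1.** *We have*
$$p_g(Y)\geq h_Y(e)-(k+2)\big(h^0(N(1))-h^0(N)\big).$$

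*Proof.* Put $j=k+2$. For a form $P$ of degree $e$ on $f(Y)$, choose lifts $s_i\in H^0(\mathcal E)$ of $\ell^{j-i}\ell'^iP$, for $0\leq i\leq j$. Consider
$$(\ell's_i-\ell s_{i+1})_{0\leq i<j}\in H^0(N(1))^j.$$
This is well defined modulo the image of $H^0(N)^{j+1}$, which has dimension at least $jh^0(N)$.

If its class vanishes, the lifts can be chosen so that $s_0/\ell^j=s_j/\ell'^j$. This rational section of $\mathcal E(-j)$ is regular in codimension $1$, hence regular, and it lifts $P$. So $h^0(\mathcal E(-j))$ is at least the right side of the asserted inequality.

It remains to show that $p_g(Y)\geq h^0(\mathcal E(-j))$. Let $G\subset\mathcal E(-j)$ be the saturation of the subsheaf generated by global sections. We may assume its rank $r$ is positive. By (1.1),
$$K_Y\geq\det G+\big(rj+(c+1-r)-(n+1)\big)H=\det G+(r-1)(k+1)H.$$
Thus $p_g(Y)\geq h^0(\det G)+r-1\geq h^0(G)$, by Lemma 2.1. ∎

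When $k$ is large, the error term can be removed by using $T$. The next lemma bounds a colength by degenerating to monomials, as in [dFEM].

**Lemma 3.2.** *Let $D$ be an effective divisor on $Y$, and let $1\leq i<k$. If vanishing along $D$ imposes fewer than $\frac1k\binom{k+i}k$ conditions on $\mathcal L_i$, then $T-D$ is an effective divisor.*

*Proof.* Suppose that a prime divisor $\Delta$ has larger coefficient in $D$ than in $T$. Take a general projection $Y\to\mathbb P^k$, and affine coordinates centred at the image of a general point of $\Delta$. Let $A$ be the space of polynomials of degree $\leq i$ in these coordinates which vanish along $\Delta$ to the order prescribed by $D$. Its codimension is less than $\frac1k\binom{k+i}k$.

If $g_1,\dots,g_s$ is a basis of $A$, the change of variables formula shows that $1/\sum|g_j|^2$ is not integrable near $0$. That is, the ideal generated by $A$ has log canonical threshold at most $1$ there.

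Degenerate $A$ to a space $A_0$ spanned by monomials, using a one-parameter subgroup of the torus. The threshold is lower semicontinuous [DK], so it is at most $1$ for $A_0$. By Howald's theorem [Ho], this means that $(1,\dots,1)$ is not interior to the Newton polyhedron of $A_0$. Hence the variables have nonnegative weights, with sum $1$, for which every monomial of $A_0$ has weight at least $1$.

The $k$ cyclic permutations of a monomial of degree $\leq i$ have average weight at most $i/k<1$. So one of them lies outside $A_0$. The codimension of $A_0$ is therefore at least $\frac1k\binom{k+i}k$, a contradiction. ∎

For a quotient $Q$ of $N$, let $\rho(Q)$ be the dimension of the subspace of $H^0(Q(1))$ spanned by all sections
$$\ell_2\nu(\ell_1P)-\ell_1\nu(\ell_2P),\qquad \ell_1,\ell_2\in\mathcal L_1,\quad P\in\mathcal L_{d-1}.$$
For $G\subset Q$ we have
$$\rho(Q/G)\leq\rho(Q)\leq\rho(Q/G)+h^0(G(1)).\tag{3.1}$$

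**Proposition 3.3.** *Let $i=\lfloor k/2\rfloor$. If $d\rho(Q)<\frac1k\binom{k+i}k$, then*
$$\det Q+T\geq(\operatorname{rk}Q)H.$$

*Proof.* We use induction on the rank, the case of rank $0$ being trivial. If $Q(-1)$ has a nonzero section, then $Q$ has a rank one subsheaf $G\geq H$, and we apply the induction hypothesis to $Q/G$. So assume $H^0(Q(-1))=0$.

Let $\mathcal E'$ be the quotient of $\mathcal E$ which extends $\mathcal O(d)$ by $Q$. Repeat the first part of the proof of Proposition 3.1 in $\mathcal E'$, with $j=d-i$ and with the lifts given by $\nu$. We find a subspace $J\subset\mathcal L_i$, of codimension at most $d\rho(Q)$, whose elements $P$ lift to sections $s_P$ of $\mathcal E'(i-d)$. Some $P\in J$ is nonzero on $Y$, because $h_Y(i)\geq\binom{k+i}k$.

For $P,P'\in J$, the section $P's_P-Ps_{P'}$ lies in $H^0(Q(2i-d))=0$. So $s_P/P$ is a rational section of $\mathcal E'(-d)$ which lifts $1$ and does not depend on $P$. Let $D$ be its polar divisor. Every $P\in J$ vanishes along $D$, so $T-D$ is effective by Lemma 3.2.

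Finally, $\mathcal O(dH-D)$ is a saturated subsheaf of $\mathcal E'$, and the quotient has determinant $\geq(\operatorname{rk}Q)H$. Thus $\det Q\geq(\operatorname{rk}Q)H-D$. ∎

## 4. Linear sections and reduction

**Lemma 4.1.** *If $f(Y)$ lies in a linear space $\Lambda$ of dimension $k+1$, then (ii) of Theorem 0.1 holds. Under (0.2) we have $p_g(Y)=\tau$.*

*Proof.* The reducible forms of degree $d$ on $\mathbb P^{k+1}$, including zero, have codimension $\binom{d+k}k-k-1$. This exceeds the dimension $(k+2)c$ of the Grassmannian, because $(k+2)(c+1)\leq d^2/4$. So $X\cap\Lambda$ is reduced and irreducible, and it equals $f(Y)$. In particular $p_g(Y)\leq\tau=h_Y(e)$.

The kernel of $\mathcal E\to f^*N_{\Lambda/\mathbb P^n}$ is identified by $dF$ with $\mathcal O(dH-D)$, for some effective divisor $D$. By (1.1),
$$K_Y=eH-D+T.$$
The forms $P\in\mathcal L_d$ which do not move $\Lambda$ to first order have codimension at most $(k+2)c$. For these, $\nu(P)$ lies in the above kernel, so $P$ vanishes along $D$.

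Thus $D$ imposes at most $(k+2)c$ conditions in degree $d$. Multiplying by powers of a general linear form shows that the same is true in all lower degrees. Degree $e$ gives the lower bound in (ii). Under (0.2), Lemma 3.2 with $i=k-1$ gives $K_Y\geq eH$, so $p_g(Y)=\tau$. ∎

In view of Lemmas 4.1 and 2.4(ii), we assume from now on that
$$p_g(Y)\leq\tau,\qquad f(Y)\text{ is not swept out by rational normal curves.}\tag{4.1}$$
We must show, for large $d$, that $f(Y)$ lies in a $\mathbb P^{k+1}$.

The inequality $d\geq n+1+\lfloor(n-k)/2\rfloor$ says that $2a\geq c$. If it holds and $e>d/10$, then $a\geq e/3>d/30$, and so $d\geq(1+\frac1{30})n$. We may take $\varepsilon\leq\frac1{30}$. It is then enough to treat two cases:

- $2a\geq c$ and $e\leq d/10$;
- $d\geq(1+\varepsilon)n$.

## 5. Conormal spaces

Let $\mathbb K=\mathbb C(Y)$, and let $x\in V_{\mathbb K}$ represent $f$. A subspace $W\subset S^iV_{\mathbb K}$ defines a saturated subsheaf of $S^iV\otimes\mathcal O_Y$. Write $\operatorname{ht}W$ for the determinant of its dual. This is an effective class. Taking determinants gives two rules.

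First, if $\pi$ is a linear map with constant coefficients, then
$$\operatorname{ht}W\geq\operatorname{ht}(\pi W)+\operatorname{ht}(W\cap\ker\pi).\tag{5.1}$$
Second, if $W'\subset W$ is cut out by linear equations with coefficients in $H^0(A)$, then
$$\operatorname{ht}W\geq\operatorname{ht}W'-\dim(W/W')\,A.\tag{5.2}$$

For a map $g$ as in §1, let $E_g\subset S^dV_{\mathbb K}$ be the image of the transpose of $\nu_g$ at the generic point. Equivalently, let $\mathbf F$ be the universal form, viewed as an $\mathcal L_d$-valued function on $\mathcal Y$. Then $E_g$ consists of the $\varphi$ for which the one-form $\langle\varphi,d\mathbf F\rangle$ is a combination of forms pulled back by $g$.

Put $E=E_f$. It has dimension $c+1$ and contains $x^d$. The quotients of $N$ correspond to the subspaces $W$ with $x^d\in W\subset E$. The quotient $N_W$ is generically dual to $W/\mathbb Kx^d$, and
$$\det N_W=\operatorname{ht}W-dH.$$
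The transpose of $\mu_P$ is contraction by $P$.

A subspace $U\subset V_{\mathbb K}$ containing $x$ defines maps to a Grassmannian and to a flag variety, which we may assume are morphisms. Call the corresponding spaces $E_U$ and $E_{x,U}$. The flag variety has relative dimension $\dim U-1$ over the Grassmannian, so
$$E\subset E_{x,U},\qquad E_U\subset E_{x,U},\qquad\dim(E_{x,U}/E_U)<\dim U.\tag{5.3}$$

**Lemma 5.1.** *Let $r=\dim U$. Let $\lambda$ be a base point free class defining a generically finite map. Then there is a space $E'\supset E_U$, of dimension at most $r(n+1-r)$, with*
$$K_Y\geq\operatorname{ht}E'-(n+1)\operatorname{ht}U-(k+1)\lambda.$$

*Proof.* Use $U$ and $k+1$ general sections of $\lambda$ to define a generically finite map
$$g:Y\to\mathbb G=\operatorname{Gr}(r,V)\times\mathbb P^k,$$
where $GL(V)$ acts trivially on the second factor. Take $E'=E_g$. We have $K_Y=g^*K_{\mathbb G}+c_1(N_g)$. The image of $\mathcal L_d\otimes\mathcal O_Y$ in $N_g$ has first Chern class $\geq\operatorname{ht}E'$. Its cokernel is globally generated, since $T_{\mathbb G}$ is, and so has effective first Chern class. ∎

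The next proof is a variant of the integrability argument of Voisin [V]; compare [CR, §6].

**Lemma 5.2.** *Suppose that $x\in L\subset V_{\mathbb K}$, with $\dim L=2$ and $\dim(E\cap S^dL)\geq3$. Then $\sigma=\operatorname{ht}L$ defines a generically finite map, and*
$$K_Y\geq\Big(\binom{k+4}2-4n\Big)\sigma.$$

*Proof.* The map is generically finite because $f(Y)$ is not ruled by lines.

Work near a general point of the fibre of $\mathcal Y$ over a point $[v_0]\in\mathbb P^n$. There $\langle\varphi,d\mathbf F\rangle$ vanishes exactly when $\varphi\in E$. In a suitable basis,
$$L=\langle v_0,z\rangle,\qquad z=v_1+\sum_{r=2}^nb_rv_r.$$
The $db_r$ are independent, by equivariance. Let $\Theta$ be the space of forms $\langle\varphi,d\mathbf F\rangle$ with $\varphi\in S^dL$. Write
$$dz\equiv\sum_{r=1}^q\beta_r\otimes v'_r\pmod\Theta$$
with $q$ minimal.

Choose local sections $\varphi_1,\varphi_2$ of $E\cap S^dL$ which are independent modulo $v_0^d$. Their derivatives $\psi_i=\partial\varphi_i/\partial z$ are independent. Differentiating $\langle\varphi_i,d\mathbf F\rangle=0$ gives
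$$\sum_r\beta_r\wedge\langle v'_r\psi_i,d\mathbf F\rangle\equiv0\pmod\Theta.$$
By Cartan's lemma, the $2q$ forms $\langle v'_r\psi_i,d\mathbf F\rangle$ lie in the span of $\Theta$ and the $\beta_r$.

The $2q$ tensors $v'_r\psi_i$ are independent modulo $S^dL$. Hence $(E+S^dL)/S^dL$ has dimension at least $q$, and so $q\leq c-2$. It follows that $\Theta$ contains at least $n-1-q\geq k+2$ independent combinations of the $db_r$. Therefore $\dim(E_{x,L}\cap S^dL)\geq k+5$. By (5.3), $\dim(E_L\cap S^dL)\geq k+4$.

Apply Lemma 5.1 with $U=L$ and $\lambda=\sigma$. The space $W=E'\cap S^dL$ has dimension $s\geq k+4$. The Wronskian isomorphism
$$\textstyle\bigwedge^sS^dL\simeq S^s(S^{d+1-s}L)\otimes(\det L)^{\binom s2}$$
shows that $\operatorname{ht}W\geq\binom s2\sigma$. The space $S^dL$ is cut out by equations with coefficients in $H^0(\sigma)$. So (5.2) gives $\operatorname{ht}E'\geq\operatorname{ht}W-(2n-2)\sigma$, and the assertion follows. ∎

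## 6. The case $e\leq d/10$

Assume here that $2a\geq c$ and $e\leq d/10$.

**Proposition 6.1.** *For large $d$ we have $K_Y\geq eH$.*

This gives $p_g(Y)\geq h_Y(e)>0$. By Lemma 2.3, $f(Y)$ then lies in a $\mathbb P^{k+1}$, as required.

*Proof.* Put $i=\lfloor k/2\rfloor$. We have $k\geq0.9d-2$. For large $d$, therefore,
$$\tau=\binom{d-1}e<1.4^d,\qquad\binom{k+i}k\geq3^i>1.6^d.$$
So Proposition 3.3 applies whenever $\rho(Q)\leq d^8\tau$. Also, there is no $L$ as in Lemma 5.2. Such an $L$ would give $K_Y\geq k\sigma$, and hence $p_g(Y)\geq\binom{2k}k>\tau$.

It follows that for every quotient $N_W$ of rank at least $2$, some $\mu_P:M_1\to N_W$ has rank at least $2$. Indeed, a linear space of maps of rank at most $1$ has a common image or a common kernel. A common image is impossible, since the images span $N_W$. A common kernel would put $W$ inside some $S^dL$.

By (1.2), $N$ thus has a filtration with graded pieces $G_1,\dots,G_s$, where $s=\lceil c/2\rceil\leq a$. All have rank $2$, except that the last quotient $Q=G_s$ may have rank $1$. Each satisfies (1.2) with $b=1$. In particular
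$$K_Y\geq\det Q+H+T.\tag{6.1}$$

We claim that $\rho(Q)\leq d^7\tau$. In rank $1$ this follows at once from (6.1). In rank $2$, let $\Psi$ be the complex vector space of the maps $\mu_P:M_1\to Q$. Then $\rho(Q)\leq d^2\dim\Psi$. Polarizing $\mu\mapsto\bigwedge^2\mu$ gives a symmetric pairing
$$\textstyle\Psi\times\Psi\to\operatorname{Hom}(\bigwedge^2M_1,\det Q).$$
The target has dimension at most $d^3\tau$, by (6.1), because $\bigwedge^3\mathcal L_1$ generates $(\bigwedge^2M_1)(1)$.

Suppose first that the pairing is nondegenerate on the $\mathbb K$-span of $\Psi$. This span has a basis of at most $2n$ elements of $\Psi$. Pairing with them shows that $\dim\Psi\leq2nd^3\tau$, and the claim follows.

Otherwise, take a nonzero element of the radical. It is isotropic, so it has rank $1$. Let $M'\subset M_1$ and $Q_1\subset Q$ be the subsheaves defined by its kernel and image, and put $Q_2=Q/Q_1$. Orthogonality says that every $\mu_P$ maps $M'$ into $Q_1$, and so induces a map $M_1/M'\to Q_2$.

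A $\mu_P$ of rank $2$ induces a nonzero map $M'\to Q_1$. Tensoring with this map, and composing with $\bigwedge^2M_1\to M'\otimes(M_1/M')$, gives an injection
$$\textstyle\operatorname{Hom}(M_1/M',Q_2)\hookrightarrow\operatorname{Hom}(\bigwedge^2M_1,\det Q).$$
Hence $\rho(Q_2)\leq d^5\tau$, and Proposition 3.3 gives $Q_2+T\geq H$. Then (6.1) gives $h^0(Q_1(1))\leq\tau$. The claim now follows from (3.1).

By the claim and Proposition 3.3, $\det Q+T\geq H$. Inserting this in (1.1) shows that $K_Y\geq\det(G_j(1))$ for every $j<s$. So $h^0(G_j(1))\leq\tau+1$ by Lemma 2.1, and (3.1) gives $\rho(N)\leq d^8\tau$. A last application of Proposition 3.3 yields $\det N+T\geq cH$, which is the assertion. ∎

## 7. The case $d\geq(1+\varepsilon)n$: a filtration

From now on $d\geq(1+\varepsilon)n$ and $d$ is large. Implied constants depend only on $\varepsilon$.

We first recall some facts on Chow forms. Let $C\subset\mathbb P^n_{\mathbb K}$ be a reduced curve of degree $w$. Its Chow form $\mathrm{Ch}$ defines a map from $Y$ to a projective space, which we may assume is a morphism. Let $\lambda$ be the pullback of the hyperplane class. The cones over $C$ have equations
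$$\mathrm{Ch}\big(\ell_0(z)\,\ell\wedge\ell'+\ell(z)\,\ell'\wedge\ell_0+\ell'(z)\,\ell_0\wedge\ell\big),\qquad\ell_0,\ell,\ell'\in\mathcal L_1.\tag{7.1}$$
These are forms of degree $w$ in $z$ with coefficients in $H^0(\lambda)$. They generate an ideal $\mathfrak c\subset I_C$ whose zero set is $C$. Write $I_C(j)^\perp\subset S^jV_{\mathbb K}$ for the annihilator of the forms of degree $j$ vanishing on $C$.

**Lemma 7.1.** *Let $j\geq4tw$. Suppose that $W\subset S^jV_{\mathbb K}$ is killed by $\mathfrak c^t$ and contains a subspace of $I_C(j)^\perp$ of codimension at most $j/4$. Then*
$$\operatorname{ht}W\geq\lfloor j^2/16\rfloor\lambda.$$

*Proof.* Fix general $\ell,\ell'$. Modulo $(\ell,\ell')$, the form (7.1) is $\mathrm{Ch}(\ell\wedge\ell')\ell_0^w$. Since $\ell_0$ is arbitrary, every form of degree $tw$ lies in $(\ell,\ell')+\mathfrak c^t$. Hence every form of degree $j$ lies in $(\ell,\ell')^q+\mathfrak c^t$, where $q=j-tw+1>3j/4$.

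We can therefore choose forms in $(\ell,\ell')^q$, with constant coefficients, which give a basis of $W^*$. Their determinant is a nonzero section of $\operatorname{ht}W$. We estimate its vanishing along the divisor $\Delta\in|\lambda|$ of $\mathrm{Ch}(\ell\wedge\ell')$.

The divisor of $\mathrm{Ch}$ on the product of $Y$ with the Grassmannian of pencils is reduced, and each of its components dominates $Y$. Since $\Delta$ is a general fibre of it, $\Delta$ is reduced. Moreover, at a general point $y$ of any component of $\Delta$, the space $\ell=\ell'=0$ meets $C_y$ at a smooth point and does not contain the tangent line there.

Restrict to a general formal disc through $y$, with ring $\mathcal O=\mathbb C[[\pi]]$. At the point of intersection, the family of curves has completed local ring $\mathcal O[[v]]$. We may take $v=\ell/\ell_0$, and then $\ell'/\ell_0\in(\pi,v)$.

For $0\leq s\leq j/2$, let $\xi_s(P)$ be the coefficient of $v^s$ in $P/\ell_0^j$. The $\xi_s$ lie in $I_C(j)^\perp$. They span a direct summand of $S^jV\otimes\mathcal O$, being dual to the forms $\ell^s\ell_0^{j-s}$. This summand meets $W$ in a direct summand of rank at least $j/4$. On it, every form in $(\ell,\ell')^q$ takes values of order at least $q-j/2>j/4$.

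So the determinant vanishes to order at least $j^2/16$ along $\Delta$. ∎

**Proposition 7.2.** *After blowing up $Y$, there are an integer $m$ with $\varepsilon d/13\leq m<d$, and a nonempty set of $O(1)$ effective classes $B_s$, such that*
$$K_Y\geq B_s+mH,\qquad h^0(N(1))\leq n+\sum_sh^0(B_s).$$

*Proof.* If $d>4n$, take the single class $\det(N(1))$ and $m=a-c$, and use Lemma 2.1. So assume $d\leq4n$, and put
$$m=\lfloor\varepsilon n/3\rfloor,\qquad R=\lceil4/\varepsilon\rceil,\qquad j=\lfloor n^{0.9}\rfloor.$$
We filter $N$ by constructing a descending chain of subspaces from $E$ to $\mathbb Kx^d$. We use the following standard fact, proved by differentiating minors:

$(*)$ If $\pi$ has maximal rank in a linear space of maps, then every map in the space sends $\ker\pi$ into $\operatorname{im}\pi$.

*Step 1: reduction to a scheme of dimension at most one.* Given $W$ and a general $P\in\mathcal L_{d-b}$, a *move of degree $b$* replaces $W$ by
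$$W'=\{\varphi\in W:P\lrcorner\varphi\in\mathbb Kx^b\}.$$
The kernel of $N_W\to N_{W'}$ satisfies (1.2). By $(*)$, we have $\mathcal L_{d-b}\lrcorner W'\subset P\lrcorner W$.

Start with $W=E$. As long as a general $\mu_P:M_1\to N_W$ has rank at least $R$, split off a piece of rank $R$, as in §1. Then make one move of degree $1$. After it, $W\subset S^dU_0$ with $\dim U_0\leq R$.

Next make moves of degree $b=2R$, up to and including the first whose piece has rank less than $Rb$. All the pieces obtained so far have rank $O(1)$. The sum of the determinants of any set of them is
$$\geq-\big(\varepsilon n/4+O(1)\big)H.\tag{7.2}$$

From now on $W$ denotes the space we have reached. The forms of degree $b$ killing $W$ have codimension at most $Rb<\binom{b+2}2$. So they define a scheme $\Gamma\subset\mathbb P(U_0)$ of dimension at most $1$.

Both $b$ and $\dim U_0$ are bounded. Hence the minimal primes of this ideal are bounded in number and generated in bounded degree, and the ideal contains a bounded power $t$ of its radical [DS].

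*Step 2: choice of a curve.* We claim that there are a reduced curve $C\subset\Gamma$, possibly empty, a subspace $W^\flat\subset W$, and forms $P,P'\in\mathcal L_{d-j}$ such that:

(a) $W^\flat$ has codimension $O(j)$ in $W$ and is killed by $I_C^t$;

(b) each of $P\lrcorner W^\flat$ and $P'\lrcorner(W^\flat\cap\ker P)$ contains a subspace of $I_C(j)^\perp$ of codimension at most $j/5$.

Work in the coordinate ring of $\mathbb P(U_0)$. We use the following remark. Suppose that $\mathfrak a$ has $O(1)$ generators, and that $\mathfrak a\lrcorner A$ is killed by an ideal whose quotient has dimension $O(j)$ in each degree. Then the part of $A$ killed by $\mathfrak a$ has codimension $O(j)$ in $A$.

First let $C$ be the reduced one-dimensional part of $\Gamma$. Apply the remark with $\mathfrak a=I_C^t$, using the $t$-th power of the ideal of the isolated points. This gives a space $A_0$ satisfying (a).

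Define $A_{i+1}=A_i\cap\ker P_i$, with $P_i\in\mathcal L_{d-j}$ general. Let $A_i'$ be the span of $\mathcal L_{d-j}\lrcorner A_i$. By $(*)$,
$$A'_{i+1}\subset P_i\lrcorner A_i\subset A_i'.$$
Since $\dim A_0'=O(j)$, there is an $i=O(1)$ with $\dim(A_i'/A'_{i+2})\leq j/5$. The space $A_i$ still satisfies (a). If $A_i'\supset I_C(j)^\perp$, we take $W^\flat=A_i$, $P=P_i$ and $P'=P_{i+1}$.

If not, then $A_i$ is killed by a form $\Phi$ of degree $j$ which does not vanish on some $\mathbb K$-irreducible component $C'$ of $C$. The quotient by $(I_{C'},\Phi)$ has dimension $O(j)$ in each degree. So does the quotient by $(I_{C'}^t,\Phi)$, as one sees by filtering by powers of $I_{C'}$.

Let $C''$ be the union of the other components. The remark, with $\mathfrak a=I_{C''}^t$, gives a space satisfying (a) for $C''$. We start again with $C''$. The process stops after $O(1)$ rounds, which proves the claim.

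We use the notation $w,\lambda,\mathfrak c$ for the final curve $C$. If it is empty, we put $w=0$, $\lambda=0$ and $\mathfrak c=(1)$.

*Step 3: the point $x$ does not lie on $C$.* Suppose that it does. If the Chow map were not generically finite, $f(Y)$ would be swept out by components of the curves $C_y$. These are rational normal curves by Lemma 2.4, contrary to (4.1). So Lemma 5.1 applies to $\lambda$ and to the span $U$ of $C$.

The contractions of $\mathrm{Ch}\in S^wV_{\mathbb K}\otimes S^wV_{\mathbb K}$ to vectors span $U$. Hence $\operatorname{ht}U\leq R\lambda$.

Let $W''$ be the part of $E'$ killed by $\mathfrak c^t$. By (5.3), it contains a subspace of $W^\flat$ of codimension less than $R$. By (b), Lemma 7.1 applies to $P\lrcorner W''$. Using (5.1) and (5.2) we get
$$K_Y\geq\operatorname{ht}(P\lrcorner W'')-O(n)\lambda\geq\lceil n^{1.7}\rceil\lambda.$$
As $k\geq2$ and $n$ is large,
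$$p_g(Y)\geq\frac{n^{1.7k}}{k!}>\frac{(4n)^{k+1}}{(k+1)!}\geq\tau.$$
This contradicts (4.1).

*Step 4: the rest of the filtration.* Let $W_1\supset W^\flat$ be the part of $W$ killed by $\mathfrak c^t$. The ideal $\mathfrak c^t$ is generated by forms $\Phi$ of degree $tw$ with coefficients in $H^0(t\lambda)$. By Step 3, one of them, say $\Phi_0$, is nonzero at $x$.

The subspace $W_1+\mathbb Kx^d$ of $W$ is cut out by multiples of the forms
$$\Phi_0(x)\Phi-\Phi(x)\Phi_0,\qquad\big(\ell(x)\ell'-\ell'(x)\ell\big)\Phi_0.$$
By (5.2), we can pass from $W$ to $W_1+\mathbb Kx^d$ through $O(j)$ pieces of rank one, each $\geq-O(1)(H+\lambda)$.

Now put $W_2=W_1\cap\ker P$ and $W_3=W_2\cap\ker P'$. Continue down to $0$ by imposing one constant linear equation at a time. Let $D_i$ be the divisor of zeros of $x^d$ modulo the subsheaf defined by $W_i$. These divisors decrease with $i$, and $D_1$ is contained in the divisor of $\Phi_0(x)$.

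The piece of $N$ between $W_i+\mathbb Kx^d$ and $W_{i+1}+\mathbb Kx^d$ has determinant
$$\operatorname{ht}W_i-\operatorname{ht}W_{i+1}-(D_i-D_{i+1}).$$
The difference of heights is effective by (5.1). For $i=1,2$ it is $\geq\lfloor j^2/16\rfloor\lambda$, by (b) and Lemma 7.1. Call these two pieces *special*.

The special pieces have rank $O(j)$, because $W$ is killed by the equations of $\Gamma$. Since $\Phi_0$ kills $W_1$ but not $x^j$, they are the saturated images of $\mu_P$ and $\mu_{P'}$. So they satisfy (1.2).

*Step 5: grouping.* Every piece $G$ of our filtration has rank $O(j)$. Either it has rank one, or $G(1)$ is generically generated.

Consider any set of pieces which includes a special one. In the sum of their determinants, the term $\lfloor j^2/16\rfloor\lambda$ absorbs the loss $O(j)\lambda$. By (7.2), the sum is therefore
$$\geq-\big(\varepsilon n/4+O(j)\big)H.$$

Divide the pieces into $O(1)$ groups of total rank at most $\varepsilon n/4$, with the special pieces in different groups. Let $B_s$ be the sum of the classes $\det(G(1))$ over those $G$ in the $s$-th group for which $H^0(G(1))\neq0$. It is effective. Applying the last estimate to the remaining pieces, we get
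$$K_Y\geq B_s+\big(a-\varepsilon n/2-O(j)\big)H\geq B_s+mH.$$
The bound for $h^0(N(1))$ follows from Lemma 2.1 and the inequality preceding it. ∎

## 8. The case $d\geq(1+\varepsilon)n$: conclusion

**Proposition 8.1.** *As $d\to\infty$, uniformly in $n$, $k$ and $Y$,*
$$(k+2)\big(h^0(N(1))-h^0(N)\big)=o(p_g(Y)).$$

*Proof.* By Proposition 7.2, $p_g(Y)\geq h_Y(m)\geq\binom{m+k}k$. In particular $(k+2)n=o(p_g(Y))$.

Put $r=\lfloor m/2\rfloor$. Choose $\gamma>0$, depending only on $\varepsilon$, such that
$$(6d/r)^k\leq d^{0.1}\qquad\text{for }k\leq\gamma\log d.\tag{8.1}$$

*Suppose that $k>\gamma\log d$.* Then $\tau^{1/k}\leq(3d/k)^{1+1/k}=O(d/k)$. Applying Lemma 2.2 $m$ times gives
$$p_g(Y)\geq(1+\tau^{-1/k})^mh^0(B_s)\geq\exp(\gamma'k)\,h^0(B_s),$$
for some $\gamma'>0$ depending only on $\varepsilon$. The assertion follows from Proposition 7.2.

*Suppose that $k\leq\gamma\log d$.* Put $h=h_Z(r)$. By (2.1),
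$$\frac{h\,r^k}{k!}\leq p_g(Y)\leq\tau\leq\frac{d^{k+1}}{k!}.\tag{8.2}$$
So $h\leq d^{1.1}$, and $w:=2h/r$ is $O(d^{0.1})$.

The difference $\Delta(i)=h_Z(i)-h_Z(i-1)$ is the Hilbert function of an Artinian reduction of $Z$. We use two special cases of the theorems of Macaulay and Gotzmann [G]:

- If $\Delta(i)\leq i$, then $\Delta$ is nonincreasing from $i$ on.
- If moreover $\Delta(i+1)=\Delta(i)$, then the equations of degree $\leq i+1$ of the Artinian reduction define a scheme of length $\Delta(i)$.

There is an $i$ with $r/2<i\leq r$ and $\Delta(i)\leq w$. Hence $\Delta$ is nonincreasing, and at most $w$, from $r$ on.

We claim that $\Delta(2d)=0$. If not, then $\Delta(i)=\Delta(i+1)>0$ for some $i$ with $d\leq i<2d$. The equations of $Z$ of degree $\leq i+1$ then define a scheme whose general hyperplane section has length $\Delta(i)$. This scheme contains an irreducible curve of degree at most $w$. The curve lies in the span of $Z$, and also in $X$, because $F$ is one of the equations.

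Moreover $\delta>h$, so (2.1) gives $u\leq w$. By varying the linear section we find $k+u+1$ distinct such curves in the span $\mathbb P^{k+u}$ of $f(Y)$. The degree of their union is greater than $k+u$ and is $O(d^{0.2})$. This contradicts Lemma 2.4(i), and proves the claim.

Thus $h_Z(2d)=\delta$, and $\delta\leq h+2dw=O(h)$. By Castelnuovo's bound [H], a general curve section of $Y$ has genus at most
$$\sum_{i\geq1}(\delta-h_Z(i))\leq2d\delta.$$
Hence $K_YH^{k-1}\leq4d\delta$. The class $B=\det(N(1))$ satisfies $B\leq K_Y+cH$, so $BH^{k-1}\leq5d\delta$.

Let $Y\supset Y_{k-1}\supset\dots\supset Y_0$ be successive general hyperplane sections. For $i\geq1$, the class $B-(5d+1)H$ has no sections on $Y_i$. Therefore
$$h^0(Y_i,B-sH)\leq\sum_{s'=s}^{5d}h^0(Y_{i-1},B-s'H).$$
Since $Y_0$ consists of $\delta$ points, this gives
$$h^0(Y_{k-1},B)\leq\delta\binom{5d+k-1}{k-1}\leq\frac{\delta(6d)^{k-1}}{(k-1)!}.$$
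Now restrict $N(1)$ to $Y_{k-1}$, and apply Lemma 2.1 there. Together with (8.1) and (8.2), we obtain
$$h^0(N(1))-h^0(N)\leq n+h^0(Y_{k-1},B)\leq n+O(kd^{-0.9})\,p_g(Y).$$
The assertion follows. ∎

If $f(Y)$ lay in no $\mathbb P^{k+1}$, then Proposition 3.1 and Lemma 2.3 would give
$$\frac e{2d}\,p_g(Y)\leq(k+2)\big(h^0(N(1))-h^0(N)\big).$$
Here $p_g(Y)>0$ and $e\geq d-n\geq\varepsilon d/2$. For large $d$ this contradicts Proposition 8.1. The proof of Theorem 0.1 is complete. ∎

## References

[A] T. Abe, *Subvarieties of geometric genus zero of a very general hypersurface*, Algebr. Geom. 10 (2023).

[BP] F. Bastianelli, G. Pacienza, *Subvarieties of complete intersections of large degree*, arXiv:2602.13083.

[C] H. Clemens, *Curves on generic hypersurfaces*, Ann. Sci. École Norm. Sup. 19 (1986), 629–636.

[CLR] L. Chiantini, A. F. Lopez, Z. Ran, *Subvarieties of generic hypersurfaces in any variety*, Math. Proc. Cambridge Philos. Soc. 130 (2001), 259–268.

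[CoR] I. Coskun, E. Riedl, *Clustered families and applications to Lang-type conjectures*, arXiv:2010.11301.

[CR] H. Clemens, Z. Ran, *On the geometric genus of subvarieties of generic hypersurfaces*, arXiv:math/0204256. See also *Twisted genus bounds for subvarieties of generic hypersurfaces*, Amer. J. Math. 126 (2004), 89–120.

[dFEM] T. de Fernex, L. Ein, M. Mustaţă, *Multiplicities and log canonical threshold*, J. Algebraic Geom. 13 (2004), 603–615.

[DK] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001), 525–556.

[DS] L. van den Dries, K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. 76 (1984), 77–91.

[E] L. Ein, *Subvarieties of generic complete intersections*, Invent. Math. 94 (1988), 163–169; II, Math. Ann. 289 (1991), 465–471.

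[G] M. Green, *Generic initial ideals*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998.

[H] J. Harris (with D. Eisenbud), *Curves in Projective Space*, Presses de l'Université de Montréal, 1982.

[Ho] J. Howald, *Multiplier ideals of monomial ideals*, Trans. Amer. Math. Soc. 353 (2001), 2665–2671.

[LZ] S. Lou, J. Zhao, *Algebraic hyperbolicity of very general hypersurfaces in projective spaces*, arXiv:2609.15628.

[P] G. Pacienza, *Rational curves on general projective hypersurfaces*, J. Algebraic Geom. 12 (2003), 245–267.

[V] C. Voisin, *On a conjecture of Clemens on rational curves on hypersurfaces*, J. Differential Geom. 44 (1996), 200–213; correction, ibid. 49 (1998), 601–611.

[X] G. Xu, *Subvarieties of general hypersurfaces in projective space*, J. Differential Geom. 39 (1994), 139–172.
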